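\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{maintheorem*}{Main Theorem}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\numberwithin{equation}{section}

\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\title{Equivariant pliability of the projective space via quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short computer-free proof of the theorem of Cheltsov and Sarikyan on the $G$-Mori fibre spaces
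that are $G$-birational to $\PP^3$, where $G\subset\mathrm{PGL}_4(\mathbb{C})$ is an imprimitive finite subgroup.
\end{abstract}

\maketitle

\tableofcontents

We work over $\mathbb{C}$. As in \cite{CheltsovShramov,CDK}, a $G$-map is a map that is equivariant up to an automorphism of $G$.

\section{Introduction}
\label{section:intro}

Blichfeldt's classification \cite{Blichfeldt} sorts the finite subgroups $G\subset\mathrm{PGL}_4(\mathbb{C})$
by the linear configurations they preserve. Such a group is
\begin{itemize}
\item \emph{transitive} if it has no fixed point and no invariant line in $\PP^3$,
\item \emph{imprimitive} if it is transitive and preserves a pair of skew lines or a set of four points,
\item \emph{primitive} if it is transitive and preserves neither.
\end{itemize}
Cheltsov and Shramov \cite{CheltsovShramov2019} showed that $\PP^3$ is $G$-birationally rigid exactly for the primitive groups
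other than $\mathfrak{A}_5$ and $\mathfrak{S}_5$. An invariant pair of skew lines makes $\PP^3$ $G$-birational to a conic bundle.
For the other imprimitive groups, rigidity fails because of the following threefold.

\begin{example}[{\cite{Bayle,CheltsovShramov2019}}]
\label{example:X24}
Let $G$ be imprimitive with no invariant pair of skew lines, so that it preserves a tetrahedron.
The sextics that are singular along the six edges map $\PP^3$ birationally onto a Fano threefold $X_{24}\subset\PP^{13}$.
This threefold is a quotient of $\PP^1\times\PP^1\times\PP^1$ by an involution, and it is a $G$-Mori fibre space over a point.
These facts are verified in Section~\ref{section:X24}.
\end{example}

One calls $\PP^3$ \emph{$G$-solid} if it is not $G$-birational to any $G$-Mori fibre space with a positive-dimensional base.
The \emph{$G$-pliability} $\mathcal{P}_G(\PP^3)$ is the set of $G$-Mori fibre spaces that are $G$-birational to $\PP^3$, up to $G$-isomorphism.
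For sufficiently large groups as in Example~\ref{example:X24}, it was found by Cheltsov, Dubouloz and Kishimoto \cite{CDK}.
Cheltsov and Sarikyan \cite{CheltsovSarikyan} then obtained the sharp result.

To state it, we denote a transformation of $\PP^3$ by the image of $[x_0:x_1:x_2:x_3]$.
Let $\TT\subset\mathrm{PGL}_4(\mathbb{C})$ be the diagonal torus, let $\TT[k]\cong\mumu_k^3$ be its $k$-torsion subgroup,
let $U_4\cong\mumu_2^2$ be the group of even sign changes, and let $A=[x_2:x_0:x_1:x_3]$.

\begin{maintheorem*}[{\cite{CheltsovSarikyan}}]
Suppose that a finite subgroup $G\subset\mathrm{PGL}_4(\mathbb{C})$ is imprimitive, preserves no pair of skew lines,
and is conjugate to none of the groups
\begin{itemize}
\item $G_{48,3}=\big\langle U_4,\ A,\ [ix_1:x_0:-ix_3:x_2]\big\rangle$,
\item $G_{96,72}=\big\langle \TT[2],\ A,\ [ix_1:x_0:ix_3:x_2]\big\rangle$,
\item $G_{324,160}^\prime=\big\langle \TT[3],\ A,\ [-x_1:x_0:-x_3:x_2]\big\rangle$.
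\end{itemize}
Then $\mathcal{P}_G(\PP^3)=\{\PP^3,X_{24}\}$. In particular, $\PP^3$ is $G$-solid.
\end{maintheorem*}

The only earlier proof we know is the original one, which takes more than sixty pages.
It lists the twelve smallest groups, and then analyses their short orbits and their invariant curves of degree at most $15$.
This uses GAP, Magma, tables of subgroups, and classification results for group actions on curves and K3 surfaces.
A similar computer-assisted strategy was recently applied to $\PP^1\times\PP^1\times\PP^1$ in \cite{Stor}.

The proof given here needs none of this. We divide $\PP^3$ by an abelian normal subgroup, after which the degrees become very small.
\begin{itemize}
\item If $G$ contains $\TT[n]$ with $n\geqslant 2$, the quotient is again $\PP^3$, and the anticanonical class descends to a class of degree $4/n\leqslant 2$.
A non-canonical centre outside the tetrahedron must map to an invariant line. This accounts for $G_{96,72}$ and $G_{324,160}^\prime$.
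\item Otherwise, either $G$ is $G_{48,3}$, or it contains the group $G_{48,50}\cong\mumu_2^4\rtimes\mumu_3$.
The quotient $\PP^3/\mumu_2^4$ is the Igusa quartic. On it we only have to exclude lines, conics and cubics, as on any quartic threefold.
\end{itemize}
The faces of the tetrahedron and the threefold $X_{24}$ are treated for all groups at once.
We use no result of \cite{CheltsovSarikyan}. From birational geometry we quote only the Noether--Fano inequality
and the four standard facts listed at the start of Section~\ref{section:torus}.

Several ideas come from earlier work. The final untwisting argument is that of \cite{CDK,CheltsovSarikyan}.
Our choice of generators is modelled on \cite[\S 2]{CheltsovSarikyan},
and the use of conics in Lemma~\ref{lemma:faces} and of inversion of adjunction in Lemma~\ref{lemma:cube} adapts arguments from the same paper.
The geometry of the group $\mumu_2^4$ and its relation to the Igusa quartic are classical, see \cite{Eklund};
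this group is also central to \cite{CheltsovShramov2019}.
The exclusion of curves on quartics goes back to Iskovskikh and Manin \cite{IskovskikhManin}, see \cite{CortiMella,Mella} for singular quartics.
For other degree estimates in equivariant rigidity problems, see \cite{CMS}.

Section~\ref{section:groups} puts $G$ in a normal form.
Section~\ref{section:torus} treats centres in the tetrahedron and the quotients by $\TT[n]$, and Section~\ref{section:Igusa} treats $G_{48,50}$.
Section~\ref{section:X24} concerns $X_{24}$, and Section~\ref{section:proof} assembles the proof.

\section{Monomial subgroups: a normal form}
\label{section:groups}

Let $G$ be as in Main Theorem. It has an orbit of length $4$.
This orbit spans $\PP^3$, since a finite group with an invariant plane also has a fixed point.
So we may assume that $G$ consists of monomial transformations.
Its image in $\mathfrak{S}_4$ is transitive and preserves no pair of opposite edges of the coordinate tetrahedron.
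Hence the image contains $\mathfrak{A}_4$, and is doubly transitive.

The quotient by $\TT[k]$ is the morphism
$$
\pi_k\colon\PP^3\to\PP^3,\qquad [x_0:x_1:x_2:x_3]\mapsto[x_0^k:x_1^k:x_2^k:x_3^k].
$$
Let $n$ be the number of elements of the form $\diag(c,1,1,1)$ in $G$. Then $\TT[n]\subset G$.
The group $\overline{G}=G/\TT[n]$ acts on the target of $\pi_n$, and its matrices are obtained by raising all entries to the $n$-th power.
By the choice of $n$,
\begin{equation}
\label{equation:no-reflections}
\text{a diagonal element of $\overline{G}$ with three equal entries is trivial.}
\end{equation}
Put $\overline{T}=\overline{G}\cap\TT$ and
$U_{16}=\{\diag(t_0,t_1,t_2,1)\mid t_0^4=t_1^4=t_2^4=t_0t_1t_2=1\}\cong\mumu_4^2$.

\begin{lemma}
\label{lemma:normal-form}
The group $\overline{T}$ is trivial, $U_4$ or $U_{16}$.
After conjugating $G$ by an element of $\TT$, we have $\overline{G}=\langle\overline{T},A,B\rangle$ or $\overline{G}=\langle\overline{T},A,B,C\rangle$, where
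$$
B=[ax_1:a^2x_0:ax_3:x_2],\qquad C=[x_1:x_0:x_2:cx_3],\qquad a^4=c^2=1.
$$
Moreover, $\diag(a^2,a^2,1,1)\in\overline{T}$, and in the second case $\diag(a,a^{-1},c,c)\in\overline{T}$.
\end{lemma}

\begin{proof}
By \eqref{equation:no-reflections}, every element of $\overline{G}$ lying over a $3$-cycle has order $3$.
In other words, the product of its three entries on the cycle is the cube of its fourth entry.
After a diagonal conjugation we may therefore assume that $A\in\overline{G}$.

If $t=\diag(t_0,t_1,t_2,t_3)\in\overline{T}$, this rule applied to $tA$ gives $t_3^4=t_0t_1t_2t_3$.
By symmetry, all $t_j^4$ equal this product, so $\overline{T}\subset U_{16}$.
Conjugation by $A$ fixes no non-trivial element of $U_{16}$.
Thus $|\overline{T}|\equiv 1\bmod 3$, and if $\overline{T}$ contains one involution, it contains all three. This proves the first assertion.

Take $B\in\overline{G}$ over $(01)(23)$.
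Conjugating by a suitable $\diag(1,1,1,s)$, which commutes with $A$, we get $B=[ax_1:bx_0:ax_3:x_2]$.
The rule applied to $AB=[ax_3:ax_1:bx_0:x_2]$ gives $b=a^2$.
Then $B^2=\diag(a^2,a^2,1,1)\in U_{16}$, so $a^4=1$.

Suppose that $\overline{G}$ surjects onto $\mathfrak{S}_4$.
As $\langle A\rangle$ is a Sylow subgroup of the normal subgroup $\langle\overline{T},A,B\rangle$,
the Frattini argument gives an odd element $C\in\overline{G}$ normalizing $\langle A\rangle$.
Multiplying by a power of $A$, we may assume that $C$ lies over $(01)$.
Its diagonal factor commutes with $A$, so $C=[x_1:x_0:x_2:cx_3]$.
Finally, $c^2=1$ by \eqref{equation:no-reflections}, and $CBC^{-1}B^{-1}=\diag(a,a^{-1},c,c)$.
\end{proof}

From now on, we use these coordinates.

\begin{lemma}
\label{lemma:invariant-lines}
If $\overline{T}$ is trivial, then $\overline{G}$ fixes a point or preserves a pair of skew lines.
If $\overline{G}$ has an invariant line, then $\overline{T}$ is trivial, $a=-1$ and $\overline{G}=\langle A,B\rangle$.
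\end{lemma}

\begin{proof}
The only $U_4$-invariant linear subspaces are the coordinate ones, so $\overline{G}$ has no invariant line if $\overline{T}$ is non-trivial.
Let $\overline{T}$ be trivial. Then $a=\pm1$, and $c=a$ if $C$ is present.
If $a=1$, then $\overline{G}$ is $\mathfrak{A}_4$ or $\mathfrak{S}_4$ acting by permutations.
It fixes $[1:1:1:1]$ and has no invariant line.

If $a=-1$, the matrix $B$ has square $-1$, and the matrices $A$, $B$ generate the binary tetrahedral group.
Its centre acts by $-1$, so $\mathbb{C}^4$ is a sum of two irreducible two-dimensional representations.
The eigenvalues of $A$ are $1,1,\omega,\omega^2$, where $\omega=e^{2\pi i/3}$.
The $1$-eigenspace contains $(0,0,0,1)$, so it is not a subrepresentation.
Hence $A$ has eigenvalues $1,\omega$ on one summand and $1,\omega^2$ on the other.
Thus $\langle A,B\rangle$ has exactly two invariant lines, and they are skew.
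If $C$ is present, it swaps them, because $CAC^{-1}=A^{-1}$.
\end{proof}

Let $G_{48,50}$ be the group generated by $U_4$ and the even permutations of the coordinates,
and let $\iota=[x_0^{-1}:x_1^{-1}:x_2^{-1}:x_3^{-1}]$ be the Cremona involution.

\begin{proposition}
\label{proposition:groups}
The involution $\iota$ normalizes $G$, and one of the following holds:
\begin{enumerate}[\normalfont(I)]
\item $n\geqslant 2$, and if $n\leqslant 3$, then $\overline{G}$ has no invariant line;
\item $n=1$ and $G_{48,50}\subset G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Conjugation by $\iota$ inverts the non-zero entries of a monomial matrix.
It preserves $\overline{T}$, $A$ and $C$, and it multiplies $B$ by $\diag(a^2,1,a^2,1)$, a conjugate of $B^2$ in $\overline{G}$.
So it preserves $\overline{G}$, and also its full preimage $G$.

If $n=2$ or $n=3$ and $\overline{G}$ has an invariant line, then Lemma~\ref{lemma:invariant-lines} gives
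$G=G_{96,72}$ or $G=G_{324,160}^\prime$, respectively.
If $n=1$, then $G=\overline{G}$, and $U_4\subset\overline{T}$ by the same lemma.
When $\overline{T}=U_{16}$ or $a=\pm1$, we have $\diag(a,a^2,a,1)\in\overline{T}$, so $G_{48,50}\subset G$.
Otherwise $\overline{T}=U_4$ and $a=\pm i$. Then $\diag(a,a^{-1},c,c)$ has order $4$, so $C$ is absent and $G=G_{48,3}$.
\end{proof}

Put $p=n$ in case (I) and $p=2$ in case (II), and let $\zeta$ be a primitive $p$-th root of unity. Then
\begin{equation}
\label{equation:zeta}
\text{$G$ contains $\diag(\zeta,\zeta,1,1)$ and all its permutations.}
\end{equation}

\section{Equivariant geometry of projective space: tetrahedron and torus}
\label{section:torus}

Consider a terminal Fano threefold $X$ with an action of a finite group $G$,
a $G$-invariant mobile linear system $\MM$ on it, and $\lambda>0$ such that $\lambda\MM\sim_{\mathbb{Q}}-K_X$.
By a \emph{centre} we mean the centre on $X$ of a divisor that has negative discrepancy with respect to $(X,\lambda\MM)$.
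It is a point or an irreducible curve. For a general $M\in\MM$, we always write
$$
D=\frac{\lambda}{|G|}\sum_{g\in G}g(M).
$$
This divisor is $G$-invariant, $D\sim_{\mathbb{Q}}-K_X$, and the discrepancies of $(X,D)$ do not exceed those of $(X,\lambda\MM)$.
In each argument, $M$ is chosen after the finitely many subvarieties involved.
Then $D$ has the same multiplicities along them as $\lambda\MM$, and contains only those that lie in the base locus of $\MM$.

We use the following standard facts. Here $P$ is a smooth point.
\begin{itemize}
\item[(F1)] A pair whose boundary is effective and has multiplicity at most $1$ at $P$ is canonical near $P$ \cite[Exercise~6.18]{KSC}.
So a curve that is a centre has multiplicity greater than $1$ in $\lambda\MM$.
\item[(F2)] If $P$ is a centre, then $\lambda^2\mult_P(M_1\cdot M_2)>4$ for general $M_1,M_2\in\MM$,
see \cite{Pukhlikov} or \cite[Corollary~3.4]{Corti2000}.
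\item[(F3)] Let $S\ni P$ be a smooth divisor in a smooth variety $Y$, and let $\Delta$ be an effective $\mathbb{Q}$-divisor not containing $S$.
If $(S,\Delta\vert_S)$ is log canonical at $P$, then so is $(Y,S+\Delta)$ \cite[Theorem~5.50]{KollarMori}.
Hence every divisor whose centre lies in $S$ and contains $P$ has non-negative discrepancy with respect to $(Y,\Delta)$.
\item[(F4)] The non-klt locus of an effective $\mathbb{Q}$-divisor of degree less than $3$ on $\PP^2$ is connected \cite[Corollary~5.49]{KollarMori}.
\end{itemize}

Now let $X=\PP^3$, and let $G$ be as in Section~\ref{section:groups}.
Then $\deg D=4$, and the cycle $\lambda^2M_1\cdot M_2$ has degree $16$.
In particular, a curve whose components are centres has degree less than $16$.

\begin{lemma}
\label{lemma:points}
The following assertions hold.
\begin{enumerate}[\normalfont(1)]
\item If a point $P$ is a centre, then $4\mult_P\Gamma>\deg\Gamma$ for some $G$-irreducible curve $\Gamma$.
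\item If a finite morphism $\PP^3\to\PP^N$ is given by forms of degree $k$, then fewer than $4k$ points of any fibre are centres.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), the $G$-average of $\lambda^2M_1\cdot M_2$ has multiplicity greater than $4$ at $P$.
It has degree $16$ and is a positive combination of $G$-irreducible curves, which gives (1).
For (2), intersect $\lambda^2M_1\cdot M_2$ with the pull-back of a general hyperplane through the image of the fibre.
The intersection is proper and has degree $16k$, and each centre contributes more than $4$.
\end{proof}

Let $F_j=\{x_j=0\}$, and let $\mathcal{T}=F_0+F_1+F_2+F_3$ be the coordinate tetrahedron.
By \eqref{equation:zeta}, multiplication of any one coordinate of a face by $\zeta$ is induced by an element of $G\cap\TT$.

\begin{lemma}
\label{lemma:faces}
Every centre contained in $\mathcal{T}$ is a vertex or an edge.
\end{lemma}

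\begin{proof}
Let $P\in\mathcal{T}$ be a point other than a vertex, and let $\Gamma$ be a $G$-irreducible curve.
By Lemma~\ref{lemma:points}, to exclude $P$ it suffices to show that $4\mult_P\Gamma\leqslant\deg\Gamma$.
This is clear if $\Gamma$ is the union of the six edges.
If $\Gamma\not\subset\mathcal{T}$, we intersect $\Gamma$ with a face through $P$, which contains at least $\min(p^2,3p)\geqslant 4$ points of the orbit of $P$.
Otherwise, $\Gamma$ is a sum of four curves $\Gamma_j\subset F_j$ of degree $\frac14\deg\Gamma$.
If $P$ lies in only one face, we are done.
If it lies in two, their common edge contains at least two points of its $(G\cap\TT)$-orbit,
so $\mult_P\Gamma_j\leqslant\frac12\deg\Gamma_j$ for both faces, and we are done again.

Now let $Z\subset\mathcal{T}$ be a $G$-irreducible curve that contains no edge, and suppose that $m=\mult_ZD>1$.
Then $Z$ is a sum of four curves $Z_j\subset F_j$ of degree at most $3$.
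The equation of $Z_3$ is semi-invariant under each substitution $x_j\mapsto\zeta x_j$ and is divisible by no variable.
So it is a polynomial in $x_0^p,x_1^p,x_2^p$, and for degree reasons it is $c_0x_0^p+c_1x_1^p+c_2x_2^p$.
All $c_j$ are non-zero, since $A\in G$.
Thus $Z_j=\pi_p^{-1}(\ell_j)$ for lines $\ell_j\subset F_j$ that avoid the vertices.
By double transitivity, either any two of the curves $Z_j$ meet, or they are pairwise disjoint.

In the first case, the lines $\ell_j$ meet pairwise in six distinct points, so they are coplanar.
Then $Z$ lies on a surface $S$ of degree $p$, and $4p=\deg(D\cdot S)\geqslant m\deg Z=4pm$, a contradiction.

In the second case, write $D\vert_{F_3}=mZ_3+\Omega$ with $\Omega$ effective, so that $\deg\Omega<2$.
Choose two points of $Z_0\cap F_3$ and two points of $Z_1\cap F_3$.
No three of them are collinear, and $\Omega$ has multiplicity at least $m$ at each.
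A general conic through them gives $4>2\deg\Omega\geqslant 4m$, a contradiction.
\end{proof}

The next lemma is a special case of \cite[Lemma~2.4]{ACPS}; we include its short proof.

\begin{lemma}
\label{lemma:vertex}
If a vertex $P$ of $\mathcal{T}$ is a centre, then $\mult_PD>2$.
\end{lemma}

\begin{proof}
Blow up $P$, and let $E\cong\PP^2$ and $\widehat{D}$ be the exceptional divisor and the proper transform of $D$.
The stabilizer of $P$ preserves no point and no line in $E$,
because $G\cap\TT$ acts on the tangent space by three distinct characters, and they are permuted transitively.
Suppose that $\mult_PD\leqslant 2$.
Then $E$ has non-negative discrepancy, so some other divisor with centre in $E$ has negative discrepancy with respect to $\widehat{D}$.
By (F3), the pair $(E,\widehat{D}\vert_E)$ is not log canonical.
For small $\epsilon>0$, the divisor $(1-\epsilon)\widehat{D}\vert_E$ has degree less than $2$ and a non-empty invariant non-klt locus.
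By (F4), this locus is a point or a line, a contradiction.
\end{proof}

In the following lemma, $\TT[k]$ need not be contained in $G$.

\begin{lemma}
\label{lemma:power}
Let $k\geqslant 2$, and let $Z$ be a non-empty $\TT[k]$-invariant finite union of centres of the same dimension, none of which lies in $\mathcal{T}$.
Then $k\leqslant 3$ and $\pi_k(Z)$ is a line.
\end{lemma}

\begin{proof}
Outside $\mathcal{T}$, the morphism $\pi_k$ is \'etale of degree $k^3\geqslant 4k$. So $Z$ is a curve by Lemma~\ref{lemma:points}.
The $\TT[k]$-average of $\lambda M$ is the pull-back of a divisor of degree $4/k\leqslant 2$ that is supported on $\pi_k(M)$
and has multiplicity greater than $1$ along $\pi_k(Z)$.
Hence $k\leqslant 3$, and every line through two points of $\pi_k(Z)$ lies in $\pi_k(M)$.
If $\pi_k(Z)$ were not a line, these lines would cover a surface independent of $M$. This is impossible, as $\MM$ is mobile.
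\end{proof}

\section{Equivariant geometry of projective space: the Igusa quartic}
\label{section:Igusa}

We keep the notation of Section~\ref{section:torus} and take $G=G_{48,50}$.
Let $\HH$ be its normal subgroup of index $3$, generated by $U_4$ and the double transpositions.

Identify $\mathbb{C}^4$ with the complex quaternions by $x=x_0\mathbf{i}+x_1\mathbf{j}+x_2\mathbf{k}+x_3$,
and put $h=\frac12(\mathbf{i}+\mathbf{j}+\mathbf{k}+1)$. Then
$$
\HH=\big\{x\mapsto q_1xq_2\mid q_1,q_2\in\{1,\mathbf{i},\mathbf{j},\mathbf{k}\}\big\}\cong\mumu_2^4,\qquad A(x)=hxh^{-1}.
$$
In particular, no element of order $3$ in $G$ commutes with an involution.
The map $R(x)=hx$ normalizes $\HH$ and commutes with $A$, so it normalizes $G$.
We obtain two more $G$-invariant tetrahedra $\mathcal{T}^\prime=R(\mathcal{T})$ and $\mathcal{T}^{\prime\prime}=R^2(\mathcal{T})$.
Their sets of vertices $\Sigma^\prime$ and $\Sigma^{\prime\prime}$ are the $U_4$-orbits of $[1:1:1:1]$ and $[1:1:1:-1]$.
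This section is devoted to the proof of

\begin{proposition}
\label{proposition:48}
Every centre is a vertex or an edge of $\mathcal{T}$, $\mathcal{T}^\prime$ or $\mathcal{T}^{\prime\prime}$.
\end{proposition}

If we view quaternions as $2\times 2$ matrices, the quadric $Q=\{\sum x_j^2=0\}\cong\PP^1\times\PP^1$ consists of the matrices of rank one.
Left multiplications act on one factor and right multiplications on the other, and $G$ acts on each factor as $\mathfrak{A}_4$.
So a line in $Q$ has at least four $G$-translates, all in the same ruling, and it carries a faithful action of a subgroup $\mumu_2^2\subset\HH$.

\begin{lemma}
\label{lemma:quadric}
No centre is contained in $Q$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a $G$-irreducible curve, and let $P\in Q$.
If $\Gamma\subset Q$, then a general line of one of the rulings meets $\Gamma$ in at least four points, so $\mult_\Gamma D\leqslant 1$.
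It remains to check that $4\mult_P\Gamma\leqslant\deg\Gamma$.
Each of the two lines in $Q$ through $P$ contains at least two points of the orbit of $P$, and this orbit has at least eight points.
If $\Gamma\not\subset Q$, we intersect $\Gamma$ with $Q$.
If $\Gamma$ consists of lines in $Q$, it is smooth of degree at least $4$.
In the remaining case, we intersect $\Gamma$ on $Q$ with the two lines through $P$.
\end{proof}

Each involution of $\HH$ has trace zero, so its fixed locus is a pair of skew lines.
If $q_1=1$ or $q_2=1$, its eigenvectors are non-invertible quaternions, so these lines lie in $Q$.
Every other involution is conjugate under a power of $R$ to one with $q_1=q_2$, that is, to an element of $U_4$.
Hence $\HH$ acts freely outside
$$
W=Q\cup\mathcal{T}\cup\mathcal{T}^\prime\cup\mathcal{T}^{\prime\prime}.
$$
The group $\HH$ preserves no proper linear subspace, so the stabilizer $\HH_P$ of a point has order at most $4$.
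Its involutions have trace $-1$ on the tangent space. Therefore
\begin{equation}
\label{equation:isolated}
\text{if $|\HH_P|=4$, then $\HH_P$ fixes no non-zero tangent or cotangent vector at $P$.}
\end{equation}

We recall why the quotient $I=\PP^3/\HH$ is a quartic threefold. Put
$$
w=x_0x_1x_2x_3,\qquad s_0=x_0^2+x_1^2+x_2^2+x_3^2,\qquad s_j=2(x_0^2+x_j^2)-s_0\quad (j=1,2,3).
$$
These polynomials generate the invariants of the even sign changes.
The double transpositions fix $w$ and $s_0$, and act on $s_1,s_2,s_3$ by even sign changes.
So the invariants of the linear group $\{x\mapsto\pm q_1xq_2\}$ of degree divisible by $4$ are generated by $w$, the four $s_j^2$, and $s_0s_1s_2s_3$.
The last generator is redundant, because
$$
256w^2=(s_0^2+s_1^2-s_2^2-s_3^2)^2-4(s_0s_1-s_2s_3)^2.
$$
Thus the quotient map $\pi\colon\PP^3\to I\subset\PP^4$ is given by five quartics, and $\deg I=4^3/16=4$.
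The group $G/\HH\cong\mumu_3$ and the map $R$ act linearly on $\PP^4$.
So each of $2Q$, $\mathcal{T}$, $\mathcal{T}^\prime$, $\mathcal{T}^{\prime\prime}$ is the pull-back of a $\mumu_3$-invariant hyperplane.

Suppose that Proposition~\ref{proposition:48} fails for some centre.
By Lemma~\ref{lemma:quadric} and by Lemma~\ref{lemma:faces}, applied to $\MM$, $R^{-1}(\MM)$ and $R^{-2}(\MM)$, this centre does not lie in $W$.
It is not a point by Lemma~\ref{lemma:points}(2), as the fibres of $\pi$ outside $W$ have $16$ points.
So its $G$-orbit is a curve $Z\not\subset W$ with
$$
m=\mult_ZD>1.
$$
Put $\overline{Z}=\pi(Z)$. Then $\deg Z=4\deg\overline{Z}$, so $\deg\overline{Z}\leqslant 3$.
Hence either $\overline{Z}$ contains a line, or it is an irreducible plane cubic, a smooth conic or a twisted cubic.
We exclude these cases in turn.

\begin{lemma}
\label{lemma:line}
Let $\ell\subset I$ be a line over whose general point $\pi$ is \'etale.
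Then $L=\pi^{-1}(\ell)$ consists of four lines of one ruling of a smooth $\HH$-invariant quadric.
In particular, $\overline{Z}$ contains no line.
\end{lemma}

\begin{proof}
The curve $L$ is $\HH$-irreducible of degree $4$, it is not planar, and the stabilizer of a component acts on that component faithfully.
But $\mumu_2^4$ cannot act faithfully on a curve of genus at most $1$, and $\mumu_2^3$ cannot act faithfully on a conic.
So $L$ consists of four lines with a common stabilizer $K\cong\mumu_2^2$.
They are disjoint, since $K$ fixes no point on them.

Each fixed line of an involution in $K$ meets all four lines.
This gives six common transversals, which meet each component of $L$ in six distinct points.
The quadric through three components contains these transversals, and hence the fourth component.
Intersecting $D$ with a general line of the other ruling, we get $\mult_LD\leqslant 1$.
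\end{proof}

\begin{lemma}
\label{lemma:plane-cubic}
The curve $\overline{Z}$ is not a plane cubic.
\end{lemma}

\begin{proof}
Suppose that it is, and let $\Pi$ be its plane. Then $\Pi\not\subset I$, since otherwise $\pi^{-1}(\Pi)$ would be an $\HH$-invariant plane.
So $I\vert_\Pi=\overline{Z}+\ell$ for a $\mumu_3$-invariant line $\ell$.
The stabilizer in $\HH$ of a general point of $L=\pi^{-1}(\ell)$ is normal in $G$, so its order is not $2$.
By \eqref{equation:isolated}, it is trivial. Thus Lemma~\ref{lemma:line} gives a quadric $Q_L\supset L$.
As $\deg(D\cdot Q_L)=8<12=\deg Z$, this quadric contains no component of the $\HH$-irreducible curve $Z$.

The hyperplanes through $\Pi$ pull back to a pencil of $\HH$-invariant quartics whose base scheme is generically reduced with support $Z\cup L$.
Let $S$ be a general member. Then $S\vert_{Q_L}=L+L^\prime$, where $L^\prime$ consists of lines of the other ruling, none of them fixed.
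The surface $S$ is smooth along $L\setminus L^\prime$, because $S\cap Q_L$ is smooth there.
It is smooth at $L\cap L^\prime$, because these points move and so are smooth points of the base scheme.

On $S$, adjunction gives $L^2=-8$. Since $(Z+L)\cdot L=16$, we get $Z\cdot L=24$.
Write $D\cdot S=mZ+\beta L+\Omega$, where $\Omega$ is effective and contains no component of $L$.
Taking degrees and intersecting with $L$, we obtain
$$
16\geqslant 12m+4\beta,\qquad 16\geqslant 24m-8\beta.
$$
Twice the first inequality plus the second gives $m\leqslant 1$, a contradiction.
\end{proof}

Thus $\overline{Z}$ is a smooth rational curve. Let $\mathcal{B}\subset\overline{Z}$ be the finite set of points over which $\HH$ does not act freely.
Write $D=\pi^*(\overline{D})$, so that $\overline{D}$ is $\mathbb{Q}$-linearly equivalent to a hyperplane section.

\begin{lemma}
\label{lemma:local}
The group $\mumu_3$ acts freely on $\mathcal{B}$.
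If $\gamma$ is a branch of a curve in $I$ at a point $O\in\overline{Z}$, and $\gamma\not\subset\mathrm{Supp}(\overline{D})$, then
$$
\ord_\gamma\overline{D}\geqslant
\begin{cases}
m\ord_\gamma\mathcal{I}_{\overline{Z}} & \text{if $O\notin\mathcal{B}$},\\
\frac{m}{2}\ord_\gamma\mathcal{I}_{\overline{Z}} & \text{if $O\in\mathcal{B}$}.
\end{cases}
$$
\end{lemma}

\begin{proof}
Take $P\in\pi^{-1}(O)$ and a function $t$ on $I$ near $O$ that restricts to a local parameter of $\overline{Z}$.
The surface $\{\pi^*t=0\}$ meets $Z$ at $P$ with multiplicity $|\HH_P|$, and if $|\HH_P|=4$, it is singular at $P$ by \eqref{equation:isolated}.
So $\mult_PZ\leqslant 2$ in all cases. Hence the germ of $Z$ at $P$ is planar, and in particular it is a complete intersection.

Suppose that $O\in\mathcal{B}$ is fixed by $\mumu_3$. Then an element of order $3$ fixes $P$ and normalizes $\HH_P\ne 1$.
So $|\HH_P|=4$, and the stabilizer of $P$ in $G$ is $\mathfrak{A}_4$.
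It acts faithfully, hence irreducibly, on $T_P\PP^3$.
But it preserves the Zariski tangent space of $Z$, which has dimension $1$ or $2$. This proves the first assertion.

Since $Z$ is a local complete intersection, the powers of $\mathcal{I}_Z$ coincide with its symbolic powers.
So if $ND$ is integral, its local equation lies in $\mathcal{I}_Z^{Nm}$.
This gives $\ord_{\widetilde{\gamma}}D\geqslant m\ord_{\widetilde{\gamma}}\mathcal{I}_Z$ for a branch $\widetilde{\gamma}$ at $P$ lying over $\gamma$.
If $O\notin\mathcal{B}$, then $\pi$ is \'etale at $P$, and we are done.
In general, $\mathcal{I}_Z$ is generated in the analytic local ring by $\HH_P$-eigenfunctions.
Their squares are invariant, so they come from $\mathcal{I}_{\overline{Z}}$.
Thus $2\ord_{\widetilde{\gamma}}\mathcal{I}_Z\geqslant\ord_{\widetilde{\gamma}}\pi^*\mathcal{I}_{\overline{Z}}$, as required.
\end{proof}

\begin{lemma}
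\label{lemma:conic}
The curve $\overline{Z}$ is not a conic.
\end{lemma}

\begin{proof}
The set $\mathcal{B}$ is non-empty, since otherwise $Z\to\overline{Z}\cong\PP^1$ would be \'etale and $Z$ would have $16$ components.
So $\mathcal{B}$ contains a $\mumu_3$-orbit of length $3$.
This orbit lies in one of the four invariant hyperplanes that define $W$.
If $\overline{Z}$ were a conic, it would lie in that hyperplane too, whereas $Z\not\subset W$.
\end{proof}

\begin{lemma}
\label{lemma:twisted-cubic}
The curve $\overline{Z}$ is not a twisted cubic.
\end{lemma}

\begin{proof}
Suppose that it is, and let $\Lambda\subset\PP^4$ be the hyperplane it spans.
The cycle $D\cdot\pi^*(\Lambda)$ has degree $16<2\deg Z$, so $I\vert_\Lambda$ is smooth at a general point of $\overline{Z}$.
Let $\Theta\cong\PP^1\times\PP^1$ be a general member of the net of quadrics in $\Lambda$ through $\overline{Z}$.
This net cuts out $\overline{Z}$ as a scheme.
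Therefore $I\vert_\Theta=\overline{Z}+\Delta$, where $\Delta$ contains neither $\overline{Z}$ nor the image of any other base curve of $\MM$.
So we may assume that no component of $\Delta$ lies in $\mathrm{Supp}(\overline{D})$.

The curves $\overline{Z}$ and $\Delta$ have bidegrees $(1,2)$ and $(3,2)$, so $\deg\Delta=5$ and $\Delta\cdot\overline{Z}=8$ on $\Theta$.
Let $r\leqslant 8$ be the contribution of the points of $\mathcal{B}$ to this intersection number.
The net is $\mumu_3$-invariant and $\Theta$ is general, so the local intersection numbers are constant along the $\mumu_3$-orbits in $\mathcal{B}$.
By Lemma~\ref{lemma:local}, the number $r$ is divisible by $3$, and hence $r\leqslant 6$.
Each branch $\gamma$ of $\Delta$ meets $\overline{Z}$ on $\Theta$ with multiplicity $\ord_\gamma\mathcal{I}_{\overline{Z}}$.
Summing the inequalities of Lemma~\ref{lemma:local} over these branches, with their multiplicities in $\Delta$, we get
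$$
5=\overline{D}\cdot\Delta\geqslant m(8-r)+\frac{m}{2}\,r\geqslant 5m,
$$
a contradiction.
\end{proof}

Proposition~\ref{proposition:48} is proved.

\section{The Fano--Enriques threefold and its double cover}
\label{section:X24}

Let $G$ again be any group from Section~\ref{section:groups}.
Let $V=\PP^1\times\PP^1\times\PP^1$, with coordinates $z_1,z_2,z_3\in\mathbb{C}\cup\{\infty\}$, and let $\tau$ change the signs of all three coordinates.
We call the eight fixed points of $\tau$ the \emph{corners}. The map
\begin{equation}
\label{equation:cover}
V\dashrightarrow\PP^3,\qquad (z_1,z_2,z_3)\mapsto[z_1z_2z_3:z_1:z_2:z_3]
\end{equation}
is an isogeny of the open tori with kernel $\langle\tau\rangle$. So it induces a birational map $\psi\colon\PP^3\dashrightarrow V/\tau$.
It transforms monomials by the rule
\begin{equation}
\label{equation:monomials}
x_0^{a_0}x_1^{a_1}x_2^{a_2}x_3^{a_3}\longmapsto z_1^{a_0+a_1}z_2^{a_0+a_2}z_3^{a_0+a_3}.
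\end{equation}
After division by $(z_1z_2z_3)^2$, the sextic monomials singular along the edges of $\mathcal{T}$ become
the $14$ monomials of even total degree that have degree at most $2$ in each $z_j$.
These embed $V/\tau$ in $\PP^{13}$. Thus $V/\tau=X_{24}$.

Under \eqref{equation:cover}, the permutations of $x_1,x_2,x_3$ lift to the permutations of $z_1,z_2,z_3$.
The permutation $(03)(12)$ lifts to $(z_1^{-1},z_2^{-1},z_3)$, and $\iota$ lifts to $(z_1^{-1},z_2^{-1},z_3^{-1})$.
So $G$ and $\iota$ act biregularly on $X_{24}$.
Let $\widetilde{G}\subset\mathrm{Aut}(V)$ be the group of all lifts of elements of $G$. It permutes the three factors transitively.
The threefold $X_{24}$ is Fano, and its singularities are eight points of type $\frac12(1,1,1)$.
Hence it is a $G$-Mori fibre space over a point.

By \eqref{equation:zeta}, the group $\widetilde{G}$ contains the multiplication of any one coordinate by $\zeta$.
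For any numbering of the coordinates, it also contains an element of the form
$$
\sigma\colon(z_1,z_2,z_3)\mapsto(c_1z_1^{-1},c_2z_2^{-1},c_3z_3).
$$

\begin{lemma}
\label{lemma:cube}
Let $\MM$ be a $\widetilde{G}$-invariant mobile linear system on $V$, and let $\lambda\MM\sim_{\mathbb{Q}}-K_V$.
Then every centre is a corner.
\end{lemma}

\begin{proof}
By a $z_j$-line we mean a curve along which only $z_j$ varies.
The divisor $D$, now averaged over $\widetilde{G}$, has degree $2$ on each such line.

Suppose that $\mult_ZD>1$ for an irreducible curve $Z$. We may assume that $z_1$ is non-constant on $Z$.
If one of $z_2,z_3$ is not identically $0$ or $\infty$ on $Z$, we may assume that it is $z_2$.
Then a general $z_2$-line meeting $Z$ contains two points of the $\widetilde{G}$-orbit of $Z$:
we multiply $z_2$ by $\zeta$ or, if both $z_2$ and $z_3$ take values in $\{0,\infty\}$ on $Z$, we use $\sigma(Z)$.
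These lines cover a surface, so intersecting with $D$ gives $2\geqslant 2\mult_ZD$, a contradiction.

Let $P$ be a point other than a corner. We may assume that $z_1(P)\notin\{0,\infty\}$,
and that either $z_2(P)\notin\{0,\infty\}$ or both $z_2(P)$ and $z_3(P)$ lie in $\{0,\infty\}$.
Let $\ell$ be the $z_1$-line through $P$, let $S=\{z_3=z_3(P)\}$,
and write $D\vert_S=\alpha\ell+\Omega$ with $\ell\not\subset\mathrm{Supp}(\Omega)$.
Either the multiplication of $z_2$ by $\zeta$ or $\sigma$ preserves $S$ and moves $\ell$ to another $z_1$-line, so $\alpha\leqslant 1$.
The multiplication of $z_1$ by $\zeta$ preserves $\ell$ and $\Omega$ and moves $P$.
Since $\Omega\cdot\ell=2$, this gives $(\Omega\cdot\ell)_P\leqslant 1$.
By (F3) for $\ell\subset S$, the pair $(S,D\vert_S)$ is log canonical at $P$. By (F3) for $S\subset V$, the point $P$ is not a centre.
\end{proof}

At the singular points, we use a case of Kawamata's theorem \cite{Kawamata}, with the proof given in \cite{CDK}.

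\begin{proposition}
\label{proposition:X24}
Let $\MM$ be a $G$-invariant mobile linear system on $X_{24}$, and let $\lambda\MM\sim_{\mathbb{Q}}-K_{X_{24}}$.
If the pull-back of $\lambda\MM$ to $V$ has multiplicity at most $1$ at each corner, then $(X_{24},\lambda\MM)$ is canonical.
\end{proposition}

\begin{proof}
The cover $V\to X_{24}$ is \'etale outside the corners, so every centre is a singular point by Lemma~\ref{lemma:cube}.
Let $\nu\leqslant 1$ be the multiplicity at a corner, and let $\rho\colon\widehat{X}\to X_{24}$ be the blow up of its image.
Then $\widehat{X}$ is smooth along the exceptional divisor $E\cong\PP^2$, and the proper transform $\widehat{D}$ of $D$ satisfies
$$
K_{\widehat{X}}+\widehat{D}=\rho^*(K_{X_{24}}+D)+\frac{1-\nu}{2}E,\qquad \deg\big(\widehat{D}\vert_E\big)=\nu.
$$
So $\widehat{D}$ has multiplicity at most $1$ at every point of $E$, and the assertion follows from (F1).
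\end{proof}

Finally, let $\MM$ be a $G$-invariant mobile linear system of degree $d$ on $\PP^3$,
with multiplicity $e$ along the edges and $v$ at the vertices of $\mathcal{T}$.
Define $\mu(\MM)$ and $\mu^\prime(\MM)$ by
$$
\MM\sim_{\mathbb{Q}}-\mu(\MM)K_{\PP^3},\qquad \psi(\MM)\sim_{\mathbb{Q}}-\mu^\prime(\MM)K_{X_{24}}.
$$

\begin{lemma}
\label{lemma:degrees}
One has
$$
\mu(\MM)=\frac{d}{4},\qquad \mu\big(\iota(\MM)\big)=\frac{3d}{4}-v,\qquad \mu^\prime(\MM)=\mu^\prime\big(\iota(\MM)\big)=\frac{d}{2}-e.
$$
The pull-back of $\psi(\MM)$ to $V$ has multiplicity $3\mu^\prime(\MM)-2\mu(\MM)$ at $(0,0,0)$.
\end{lemma}

\begin{proof}
The system $\iota(\MM)$ has degree $3d-4v$, and $\iota$ is biregular on $X_{24}$.
Apply \eqref{equation:monomials} to the equation of a general member of $\MM$.
The smallest and largest exponents of each $z_j$ are $e$ and $d-e$.
The total degree of a monomial is $d+2a_0$, and its minimum is $d$, since $x_0$ does not divide the equation.
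Dividing by $(z_1z_2z_3)^e$, we get a surface in $V$ of degree $d-2e$ in each variable and of multiplicity $d-3e$ at $(0,0,0)$.
\end{proof}

\section{Proof of Main Theorem}
\label{section:proof}

Let $G$ be as in Section~\ref{section:groups}, and let $\mathfrak{N}$ be its normalizer in $\mathrm{PGL}_4(\mathbb{C})$.

\begin{proposition}
\label{proposition:P3}
Let $\MM$ be a $G$-invariant mobile linear system on $\PP^3$, and let $\lambda=1/\mu(\MM)$.
If $(\PP^3,\lambda\MM)$ is not canonical, then there is $g\in\mathfrak{N}$ such that
$$
\mu^\prime\big(g(\MM)\big)<\mu(\MM)\qquad\text{or}\qquad \mu\big(\iota g(\MM)\big)<\mu(\MM).
$$
\end{proposition}

\begin{proof}
If an edge of $\mathcal{T}$ is a centre, then $e>d/4$. If a vertex is a centre, then $v>d/2$ by Lemma~\ref{lemma:vertex}.
In both cases, Lemma~\ref{lemma:degrees} gives the assertion with $g=1$.
By Lemma~\ref{lemma:faces}, we may therefore assume that no centre lies in $\mathcal{T}$. Let $Z$ be the $G$-orbit of a centre.

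If $n\geqslant 2$, then Lemma~\ref{lemma:power} shows that $n\leqslant 3$ and that $\pi_n(Z)$ is a $\overline{G}$-invariant line.
This contradicts Proposition~\ref{proposition:groups}. So $n=1$ and $G_{48,50}\subset G$.
By Proposition~\ref{proposition:48}, the set $Z$ consists of all vertices, or of all edges, of one or both of the tetrahedra
$\mathcal{T}^\prime$ and $\mathcal{T}^{\prime\prime}$.
If both occurred, then $Z$ would be $\TT[2]$-invariant, and $\pi_2(Z)$ would be a point or a union of three lines.
Lemma~\ref{lemma:power} rules this out. Hence $G$ preserves $\Sigma^\prime$ or $\Sigma^{\prime\prime}$.

The group $G\cap\TT$ acts freely on this set of four points, so it is $U_4$.
By Lemma~\ref{lemma:normal-form}, either $G=G_{48,50}$ or $G=\langle G_{48,50},C\rangle$.
In the latter case $c=1$, because otherwise $C$ swaps $\Sigma^\prime$ and $\Sigma^{\prime\prime}$.
Then $C$ is an anti-automorphism of the quaternions that fixes $h$, so $RCR^{-1}=AC$.
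Thus $R\in\mathfrak{N}$ in both cases.
One of the maps $g=R^{-1}$ and $g=R^{-2}$ takes $Z$ to the vertices or the edges of $\mathcal{T}$,
and the first paragraph applies to $g(\MM)$.
\end{proof}

Let $\varphi\colon Y\to S$ be a three-dimensional $G$-Mori fibre space.
Fix a very ample linear system $\MM_Y=|-rK_Y+\varphi^*(H)|$, where $r>0$ and $H$ is a $G$-invariant very ample divisor on $S$.
The Noether--Fano inequality, see \cite[Theorem~4.2]{Corti1995} and \cite[\S 3.2]{CheltsovShramov}, says the following.
Let $X$ be a $G$-Mori fibre space over a point, let $f\colon X\dashrightarrow Y$ be a $G$-birational map,
let $\MM$ be the proper transform of $\MM_Y$, and let $\lambda\MM\sim_{\mathbb{Q}}-K_X$.
If $(X,\lambda\MM)$ is canonical, then $f$ is an isomorphism.

\begin{theorem}
\label{theorem:final}
For every $G$-birational map $f\colon\PP^3\dashrightarrow Y$, there is $g\in\langle\mathfrak{N},\iota\rangle$
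such that $f\circ g$ or $f\circ g\circ\psi^{-1}$ is an isomorphism.
\end{theorem}

\begin{proof}
The group $\langle\mathfrak{N},\iota\rangle$ normalizes $G$ by Proposition~\ref{proposition:groups}.
For $g$ in this group, let $\MM_g$ be the proper transform of $\MM_Y$ under $f\circ g$.
All the numbers $\mu(\MM_g)$ and $\mu^\prime(\MM_g)$ lie in $\frac14\mathbb{Z}_{>0}$, so there is a smallest one, say $\delta$.

If $\delta=\mu(\MM_g)$, then $(\PP^3,\frac1\delta\MM_g)$ is canonical by Proposition~\ref{proposition:P3}.
So $f\circ g$ is an isomorphism.

Suppose that $\delta=\mu^\prime(\MM_g)$.
By Lemma~\ref{lemma:degrees}, the pull-back of $\psi(\MM_g)$ to $V$ has multiplicities
$$
3\delta-2\mu(\MM_g)\leqslant\delta\qquad\text{and}\qquad 3\delta-2\mu(\MM_{g\iota})\leqslant\delta
$$
at $(0,0,0)$ and $(\infty,\infty,\infty)$, respectively. Every corner lies in the $\widetilde{G}$-orbit of one of these two.
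By Proposition~\ref{proposition:X24}, the pair $(X_{24},\frac1\delta\psi(\MM_g))$ is canonical.
So $f\circ g\circ\psi^{-1}$ is an isomorphism.
\end{proof}

Thus, if $Y$ is $G$-birational to $\PP^3$, it is $G$-isomorphic to $\PP^3$ or to $X_{24}$.
Its invariant Picard rank is then $1$, so $S$ is a point.
Both threefolds occur, and they are different, because $X_{24}$ is singular. This proves Main Theorem.

\end{document}
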